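\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{proof}{{\bf Proof: }}{\hfill\rule{2mm}{2mm}}
\newenvironment{proofof}[1]{{\bf Proof of #1: }}{\hfill\rule{2mm}{2mm}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb Z}

\title{Complements of Sets of Six Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the translates of any set of six integers can all be met by a periodic set of density at most $1/4$. It follows that the largest codensity of a six-element set is exactly $1/4$, as conjectured by Bollob\'as, Janson, and Riordan. We also lower the upper bound for five-element sets from $1/3$ to $5/16$.
\end{abstract}

\section{Introduction}

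Let $S$ be a finite subset of an abelian group $G$. A set $T\subseteq G$ \textit{blocks} $S$ if it meets every translate $z+S$, and it is a \textit{complement set} for $S$ if $S+T=G$. Since $z+S$ meets $T$ exactly when $-z\in S+(-T)$, the blocking sets are the negatives of the complement sets. A coloring of $G$ is \textit{$S$-polychromatic} if each color class blocks $S$, and $p(S)$ is the greatest number of colors in such a coloring.

For $S\subseteq\Z$, the \textit{codensity} $c(S)$ is the infimum of the densities of the complement sets, or equivalently of the blocking sets, for $S$. For example, the integers congruent to $0$ or $2\pmod 8$ block $\{0,1,4,5\}$, which therefore has codensity $1/4$. Our main result is that density $1/4$ suffices for every set with six elements.

\begin{theorem}\label{main}
Every $S\subseteq\Z$ with $|S|=6$ is blocked by a periodic set of density at most $1/4$.
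\end{theorem}

Write $c_k$ for the supremum of $c(S)$ over all sets of $k$ integers. Newman~\cite{New67} proved that $c_3=2/5$ and conjectured that $c_4=1/3$, and Weinstein~\cite{Wei76} showed that $c_4<0.34$. Axenovich, Goldwasser, Lidick\'y, Martin, Offner, Talbot, and Young settled the conjecture by means of colorings, using the inequality $c(S)\le 1/p(S)$.

\begin{theorem}[\cite{AGL19}]\label{four}
Every set $S$ of four integers has $p(S)\ge3$. Consequently $c_4=1/3$.
\end{theorem}

Exact codensities are known for all three-element sets, by work of Frankl, Kupavskii, and Sagdeev~\cite{FKS}, and for some special families of larger sets~\cite{Hua}. For $k=5$ and $k=6$, however, the best earlier upper bound we know of is $c_6\le c_5\le c_4=1/3$. Bollob\'as, Janson, and Riordan computed the codensities of sets of small diameter. They obtained the following lower bounds and proposed that both are sharp. (Their statements are in terms of $\alpha_k=1/(kc_k)$.)

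\begin{theorem}[{\cite[Remark 5.6]{BJR11}}]\label{lower}
$c_5\ge 3/11$ and $c_6\ge1/4$.
\end{theorem}

\begin{conjecture}[{\cite[Question 5.7]{BJR11}}]\label{conj}
$c_5=3/11$ and $c_6=1/4$.
\end{conjecture}

Theorem~\ref{main} resolves the second of these statements.

\begin{theorem}\label{c6}
$c_6=1/4$.
\end{theorem}

\begin{proof}
Theorem~\ref{main} gives $c_6\le1/4$, and Theorem~\ref{lower} gives the reverse inequality.
\end{proof}

We do not resolve the first statement, but our constructions improve the upper bound.

\begin{theorem}\label{c5}
$c_5\le5/16$.
\end{theorem}

Theorem~\ref{main} is proved in Section~\ref{six} and Theorem~\ref{c5} in Section~\ref{five}. Neither proof uses a computer. Section~\ref{col} restates Theorem~\ref{main} in terms of colorings, extends it to $\Z^d$, and poses a question.

\section{Sets of Cardinality Six}\label{six}

All sets constructed below are periodic, and $\mu(T)$ denotes the density of $T$ in the group under consideration. We use three standard reductions freely (compare \cite[Section 2]{AGL19}). Translating a set does not change which sets block it. Sets constructed in a quotient group pull back to sets of the same density. Finally, sets constructed in a subgroup that contains the sets to be blocked can be copied onto every coset.

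Let $v(n)$ be the exponent of $2$ in $n\ne0$. The \textit{level} of a finite set $A\subseteq\Z$ with $|A|\ge2$ is the least value $f$ of $v(x-y)$ over distinct $x,y\in A$. Modulo $2^{f+1}$ the set $A$ splits into two classes, called its \textit{parts}, and $A$ has \textit{type} $i+j$ if these have sizes $i$ and $j$. Splitting the parts in turn until only singletons remain takes $|A|-1$ splits in all. We say that $A$ has \textit{distinct levels} if no two of these splits have the same level. Our first lemma is a special case of Newman's tiling criterion~\cite{New77}.

\begin{lemma}\label{tile}
If $S$ does not have distinct levels, then a set of density $1/4$ blocks $S$.
\end{lemma}

\begin{proof}
Two splits of level $k$ give elements $x,x',y,y'\in S$ with $v(x-x')=v(y-y')=k$ and $j=v(x-y)<k$. Take the integers whose residue modulo $2^{k+1}$ has binary digit $0$ in positions $j$ and $k$. In any translate, one of the two pairs has digit $0$ in position $j$, and one member of that pair also has digit $0$ in position $k$.
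\end{proof}

In the next lemma, $2A$ means $\{2x:x\in A\}$.

\begin{lemma}\label{layers}
Let $A,A',T_0,T_1\subseteq\Z$ and let $s$ be odd. Suppose that $T_0$ blocks $A$, and that $z+A$ meets $T_1$ whenever $z+A'$ misses $T_0$. Then $2A\cup(s+2A')$ is blocked by a set of density $(\mu(T_0)+\mu(T_1))/2$.
\end{lemma}

\begin{proof}
Take $2T_1\cup(s+2T_0)$. It meets the odd translates by the first hypothesis and the even translates by the second.
\end{proof}

Call a set \textit{$a$-alternating} if it contains exactly one of $z$ and $z+a$ for every $z$. The following lemma blocks a triple and a pair at once. (Two-colorings for a triple alone are treated in \cite{CGSY}.) Its proof uses sets defined by a rotation of the circle, a device familiar from problems on missing differences~\cite{CG73}. We write $\|x\|$ for the distance from $x$ to the nearest integer.

\begin{lemma}\label{triple}
Let $a,b,u$ be nonzero integers with $v(b)<v(u)$, $v(b)<v(a)$, and $v(u)\ne v(a)$. Let $B=\{0,u,b\}$ and $\tau=2b-u$.
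\begin{enumerate}
\item[(i)] If $a\nmid u$ and $\tau\not\equiv a\pmod{2a}$, then some $a$-alternating set blocks $B$.
\item[(ii)] There are always sets $X,Y$ with $\mu(X)+\mu(Y)=1$ such that $X$ blocks $B$, $Y$ blocks both $B$ and $\{0,a\}$, and $z\in Y$ whenever $z,z+a\notin X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $B$ by $B-u=\{0,-u,b-u\}$ preserves $\tau$, and changing the sign of $a$ only translates $Y$. So assume $u,a>0$, and divide everything by $\gcd(u,a)$. Now $u$ and $a$ are coprime integers of opposite parity, $b$ is a reduced fraction with even denominator $\ell$, and we work in the group $\ell^{-1}\Z$. Put $n=u+a$.

Call a rational $\theta$ \textit{good} if the points $0,u\theta,b\theta$ cut $\mathbb R/\Z$ into arcs of length at most $\lambda=\|a\theta\|$. For good $\theta$, let $X=\{z: z\theta\bmod 1\in[0,\lambda)\}$ and let $Y$ be its complement. Both sets block $B$, and $X$ contains no two elements at distance $a$, so (ii) holds. If $\lambda=1/2$, then $X$ is $a$-alternating.

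Choose an odd $t$ with $ut\equiv a-1\pmod{2a}$. This is possible because $u$ and $a$ are coprime and of opposite parity, and $t$ is then a unit modulo $2a$. For $j\in\Z$ and rational $0\le\epsilon\le1/(2n)$, put
\[
\theta=j+\frac{t+2\epsilon}{2a},\qquad \eta=\frac{1-2u\epsilon}{2a}\ge\epsilon .
\]
Modulo $1$ we have $a\theta\equiv\frac12+\epsilon$ and $u\theta\equiv\frac12-\eta$. Hence $\theta$ is good if $b\theta$ lies, modulo $1$, in
\[
J=\left[\tfrac12+\epsilon,\ 1-\eta-\epsilon\right].
\]
By varying $j$ we can add any multiple of $1/\ell$ to $b\theta$.

Suppose $\ell\ge4$. If $a\ge2$, take $\epsilon=0$. Then $J$ has length at least $1/4$, so some $j$ works. If $a=1$ and $u\ge4$, take $\epsilon=1/(2n)$. Then $b\theta$ is a multiple of $1/(n\ell)$, and $J$ contains $1+\ell(n-3)/2\ge n$ consecutive such multiples, so again some $j$ works.

Suppose $\ell=2$. Then $\tau$ is an integer and $\tau\theta-\frac12\equiv2b\theta+\eta$, so some $j$ works provided that
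\begin{equation}\label{cond}
\left\|\tau\theta-\tfrac12\right\|\ge\eta+2\epsilon .
\end{equation}
The right side is linear in $\epsilon$, with values $1/(2a)$ and $3/(2n)$ at the endpoints, so it is at most $1/2$. If $\tau\not\equiv a\pmod{2a}$, then \eqref{cond} holds with $\epsilon=0$. Otherwise $\tau=ra$ with $r$ odd, and the left side is $\|r\epsilon\|$. If $|r|\ge n$, take $\epsilon=1/(2|r|)$, and if $3\le|r|<n$, take $\epsilon=1/(2n)$.

Under the hypotheses of (i) we used $\epsilon=0$, so (i) is proved. Two cases of (ii) remain.

First suppose $\tau=\pm a$. With $x=b$ and $y=u-b$ we have $B=\{0,x,x+y\}$ and $a=\pm(x-y)$. Rescale so that $x$ and $y$ are coprime integers. They are odd, and $|x|\ne|y|$. Let $m=|2x-y|$ if $|x|>|y|$, and $m=|2y-x|$ otherwise. Then $m\ge5$ is odd. After multiplying by a unit of $\Z_m$ and translating $B$, we have $B=\{0,2,3\}$ and $a=\pm1$ in $\Z_m$, and we may take $a=1$. Let $Y=\{0,1,3,5,\ldots,m-2\}$, and let $X$ have indicator word
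\[
0(0011)^k\quad\text{if }m=4k+1,\qquad 0(0011)^k001011\quad\text{if }m=4k+7,
\]
starting at position $0$. Then $|X|+|Y|=m$, and $Y$ blocks $\{0,1\}$ and hence $B$. If $z,z+1\notin X$, then $z=0$ or $z\equiv1\pmod4$, so $z\in Y$. Each such $z$ also has $z-2\in X$, so $X$ blocks $B$.

Finally suppose $a=1$, $u=2$, and $\ell\ge4$. Work modulo $5$, so that the group consists of the cosets $ib+\Z_5$ with $i\in\Z_\ell$. Sums of $\ell$ terms from $\{1,2\}$ take every value modulo $5$. We can therefore choose $x_i\in ib+\Z_5$ with $x_{i+1}-x_i-b\in\{1,2\}$ for all $i\in\Z_\ell$. Let
\[
X=\bigcup_i\bigl(x_i+\{0,1\}\bigr),\qquad Y=\bigcup_i\bigl(x_i+\{0,2,3\}\bigr).
\]
If $z,z+2\notin X$, then $z=x_i+2$ for some $i$, and $z+b\in X$. If $z,z+2\notin Y$, then $z=x_i+4$ for some $i$, and $z+b\in Y$. The other requirements are immediate.
\end{proof}

\medskip
\begin{proofof}{Theorem~\ref{main}}
By Lemma~\ref{tile} we may assume that $S$ has distinct levels. After translating and dividing by a power of $2$, we may also assume that $S$ has level $0$. Write $S=2A\cup(s+2A')$ with $s$ odd and $|A|\ge|A'|$. When applying Lemma~\ref{layers} we may translate $A$ and $A'$ independently.

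Call a subset $C\subset S$ of level $f$ \textit{isolated} if, modulo $2^f$, the elements of $S\setminus C$ differ from each other and from the common residue of $C$. There are five main cases, and in each we assume that no earlier case applies.

\medskip
\textbf{Main case 1 (Type $3+3$):} We may take the two triples $A,A'$ to be, in some order, $\{0,h,g\}$ and $\{0,u,b\}$, where $v(h)>v(g)$ and $v(h)>v(u)>v(b)$. By Lemma~\ref{layers} with $T_1=\emptyset$, it is enough to block both with one set $X$ of density $1/2$. Lemma~\ref{triple}(i) with $a=h$ does this unless $u\equiv2b+h\pmod{2h}$, so assume this congruence.

Let $k\ge4$ be the order of $b$ modulo $h$. Choose representatives for the cosets of $\langle b\rangle$ in $\Z/h\Z$ so that the resulting set $R$ is disjoint from $R+g$. They can be chosen one at a time, since $g\not\equiv0\pmod h$ and earlier choices forbid at most two elements of a coset. Note that $R+g$ also meets each coset once.

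We define $X$ modulo $2h$. It contains both lifts of each element of $R+g$, no lift of any element of $R$, and one lift of every other element of $\Z/h\Z$. Any such set has density $1/2$ and blocks $\{0,h,g\}$. To choose the single lifts, fix a lift $r$ of an element of $R$, and let $r+jb$, with $0<j<k$, lie over $R+g$. For $j-k<i<j$ with $i\neq 0$, put $r+ib$ in $X$ if $i$ is positive or odd, and put $r+ib+h$ in $X$ otherwise.

The translates of $\{0,b,2b+h\}$ over this coset that contain no lift of an element of $R+g$ are
\[
r+ib+\{0,b,2b+h\}\quad\text{and}\quad r+ib+\{h,b+h,2b\},\qquad j-k<i<j-2 .
\]
If $i\ge-1$, the first meets $X$ in $r+ib$ or $r+(i+1)b$, and the second meets $X$ in $r+(i+2)b$. If $i\le-2$, both meet $X$, because $i$ and $i+1$ are negative and of opposite parity.

\medskip
\textbf{Main case 2 (An isolated triple):} After a translation,
\[
S=\{0,p,p+h,d_1,d_2,d_3\},\qquad v(h)>v(p),\qquad \beta=2^{v(p)},
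\]
where $0,d_1,d_2,d_3$ are distinct modulo $\beta$ and some $d_i$ is odd. We construct a blocking set $T$ modulo $2^{v(h)+1}$, where $h$ has order $2$. Say that $y$ is \textit{served} if $y+S$ meets $T$.

For $\rho\in\Z_{2\beta}$, \textit{row} $\rho$ is the set of elements congruent to $\rho$ modulo $2\beta$. A row is \textit{full} if it lies in $T$, and \textit{halved} if $T$ contains exactly one of $y,y+h$ for each $y$ in the row. If row $\rho$ is halved or full, then the pair $\{p,p+h\}$ serves all of row $\rho+\beta$. Halving one of the rows $\rho,\rho+\beta$ for each residue modulo $\beta$ would give density $1/4$.

A \textit{path} is a sequence in $\Z_{2\beta}$ with steps among the $d_i$, whose terms are distinct and nonzero modulo $\beta$. We prove the following statement in the subcases below.
\begin{quote}
$(\ast)$ For some ordering $i,j,k$ of $1,2,3$, there are paths from $d_i$ and from $d_j$ to $r=d_k+\beta$ that have only $r$ in common modulo $\beta$.
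\end{quote}

Given $(\ast)$, we build $T$ as follows. Make row $r$ full, which serves rows $r$, $r+\beta$, and $\beta$. Halve rows $d_i$ and $d_j$ so that exactly one of $y+d_i$ and $y+d_j$ is in $T$ for each $y$ in row $0$. This serves row $0$. Now move along each path. At a step from $\rho$ to $\rho+d\ne r$, halve row $\rho+d$ by putting $y+d$ in $T$ exactly when $y\notin T$. For every $\rho$ on the paths, rows $\rho$ and $\rho+\beta$ are now served.

Let $U$ be the set of nonzero residues modulo $\beta$ that have not yet been used. Suppose $\rho\in U$ and $\rho+d\notin U\cup\{0\}$ for some $d\in\{d_1,d_2,d_3\}$. Lift $\rho$ to $\Z_{2\beta}$ so that row $\rho+d$ is halved or full, and halve row $\rho$ so that $y\in T$ whenever $y+d\notin T$. This serves rows $\rho$ and $\rho+\beta$, and we remove $\rho$ from $U$.

This process empties $U$. Indeed, suppose it stops with $U\ne\emptyset$. Multiply by a unit so that one of the steps is $1$, and let $d\in[2,\beta-1]$ be the residue of another. Then $\beta-1\in U$, so $d-1\in U$, so $d\in U$. But the residues of $d_1,d_2,d_3$ all lie on the paths. The final set $T$ has no points over the residue $0$, one full row over $r$, and one halved row over every other residue. Its density is therefore $1/4$.

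It remains to prove $(\ast)$. Order the steps so that $v(d_1)\ge v(d_2)\ge v(d_3)=0$. Since $S$ is not of type $3+3$, we have $M=2^{v(d_1)}\ge2$. Let $n=\beta/M\ge2$, so that $nd_1=\beta$ in $\Z_{2\beta}$.

\textbf{Subcase (2a):} Suppose $v(d_1)=v(d_2)$. Then $d_2=ud_1$ in $\Z_{2\beta}$, with $u$ odd and $u\not\equiv1\pmod n$.

First let $d_2=-d_1$. Interchanging $d_1$ and $d_2$ if necessary, assume $Md_3\ne d_1$, and let $r=d_1+\beta$. One path is $d_2,2d_2,\ldots,(n-1)d_2=r$. For the other, write $r-Md_3=td_1$ with $|t|<n$. Start at $d_3$, take $|t|$ steps $d_1$ or $d_2$ according to the sign of $t$, and then take $M-1$ steps $d_3$. Only the last term of this path is divisible by $M$.

Now let $d_2\ne-d_1$. We claim that $id_1+jd_2=\beta$ has a solution with $i,j\ge0$ and $i+j<n$. If $3\le u\le n-1$, take $(i,j)=(n-u,1)$. Otherwise we may write $u=-t$ with $3\le t\le n-3$, and we take $j=\lceil n/t\rceil$ and $i=jt-n$. Then $i+j\le n-4$ if $t>n/2$, and $i+j<t+n/t<n$ if $t<n/2$.

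Choose a solution with $i+j$ least. Then $i,j\ge1$. By minimality, no nonempty proper subsum of these $i+j$ terms is $0$ modulo $\beta$. It follows that we cannot have both $d_1\equiv j'd_2$ and $d_2\equiv i'd_1\pmod\beta$ with $1\le i'\le i$ and $1\le j'\le j$, since then $i',j'\ge2$ and $(i'-1)d_1+(j'-1)d_2\equiv0$. By symmetry, assume that the first congruence has no such solution. Let $z_1=d_2,\ldots,z_N=\beta-d_1$ be the nonempty proper partial sums of $j$ copies of $d_2$ followed by $i$ copies of $d_1$. Modulo $\beta$ they are distinct, nonzero, and different from $d_1$. With $r=d_3+\beta$, the required paths are
\[
z_1,\ \ldots,\ z_N,\ r-d_1,\ r\qquad\text{and}\qquad d_1,\ r-z_N,\ \ldots,\ r-z_1,\ r .
\]

\textbf{Subcase (2b):} Suppose $d_2\equiv d_3\pmod M$. Interchanging $d_2$ and $d_3$ if necessary, we have $d_3-d_2=(n+t)d_1$ with $0<t<n$. Then $r=d_3+\beta=d_2+td_1$. The paths are $d_2,d_2+d_1,\ldots,r$ and $d_1,2d_1,\ldots,td_1,r$.

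\textbf{Subcase (2c):} Suppose $0,d_2,d_3$ are distinct modulo $M$. For $r=d_3+\beta$, one path is $d_1,\ d_3+d_1,\ldots,d_3+nd_1$. To find the other, take a \textit{route} from $d_2$ to $d_3$, meaning a sequence of distinct nonzero elements of $\Z_M$ with steps $d_2$ and $d_3$. Suppose it has $L$ terms before the last. Follow the same steps from $d_2$ in $\Z_{2\beta}$, inserting up to $n-1$ steps $d_1$ at each of these $L$ terms. We end at $r$ exactly when the number of inserted steps has a certain residue modulo $2n$. Every residue is attainable if $L\ge3$, and every residue except $-1$ is attainable if $L=2$. The same construction applies with $d_2$ and $d_3$ interchanged.

If $M\ge8$, multiply by a unit so that $\{d_2,d_3\}\equiv\{1,w\}\pmod M$ with $2\le w<M$. A route with $L\ge3$ is $1,2,\ldots,w$ if $w\ge4$, and $w,w+1,\ldots,M+1-w,1$ if $w\le3$.

If $M=4$ and $d_2$ is odd, the route $d_2,2d_2,3d_2$ works unless $3d_2-d_1=d_3+\beta$, and the route $d_3,2d_3,3d_3$ works unless $3d_3-d_1=d_2+\beta$. If both failed, then $2\beta\ge16$ would divide $4(d_2-d_3)$, whereas $v(d_2-d_3)=1$.

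If $M=4$ and $d_2$ is even, the route $d_2,\ d_2+d_3,\ 2d_2+d_3$ works unless $2d_2=d_1+\beta$. In that event take $r=d_1+\beta$ instead, with first path $d_2,2d_2$. Let $k=2n$, the order of $d_2$ modulo $\beta$. Then $d_1=(k+2)d_2$, and $r-2d_3=td_2$ for some odd $t$ with $0<t<2k$. Go from $d_3$ to $r-d_3$ by the following steps:
\begin{itemize}
\item if $t<k$, take $t$ steps $d_2$;
\item if $t=k+1$, take $n-1$ steps $d_1$, one step $d_2$, and one step $d_1$;
\item if $t\ge k+3$, take one step $d_1$ and $t-k-2$ steps $d_2$.
\end{itemize}
(The second total is correct because $n$ is even.) In each case the terms are odd and distinct modulo $\beta$. A final step $d_3$ reaches $r$, which proves $(\ast)$.

\medskip
\textbf{Main case 3 (An isolated set of type $2+2$):} After a translation,
\[
S=\{0,w,p,p+h,d_1,d_2\},\qquad v(h)>v(w)>v(p),\qquad\beta=2^{v(p)},
\]
where $0,d_1,d_2$ are distinct modulo $\beta$ and $d_1$ is odd. We keep the modulus and terminology of Main case 2, and multiply by a unit so that $d_1=1$.

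The element $\gamma=w+h$ has order $2m$ with $m$ even, and $h=m\gamma$ and $w=(m+1)\gamma$. Each row is a union of cosets of $\langle\gamma\rangle$, which we call \textit{chains}. Writing $[i,j]$ for an interval of integers, let
\[
W^-(x)=x+[1,m-1]\gamma,\quad W(x)=x+[1,m]\gamma,\quad W^+(x)=x+[0,m]\gamma .
\]
The points $y$ of the chain of $x$ for which $\{y,y+w\}$ misses the set are $x$ and $x-\gamma$ for $W^-(x)$, only $x$ for $W(x)$, and none for $W^+(x)$. A row with one set $W(x)$ in each chain is halved.

Suppose row $\rho+1$ meets $T$ in every chain. In each chain of row $\rho$, choose $x$ with $x+1\in T$ and add $W(x)$ to $T$. This serves rows $\rho$ and $\rho+\beta$, and it can be repeated until every residue modulo $\beta$ has been used. It is therefore enough to get started. We need a nonempty collection of rows $\rho$, distinct modulo $\beta$, such that $T$ meets all their chains, $T$ has average density $1/2$ on them, and rows $\rho$ and $\rho+\beta$ are served.

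\textbf{Subcase (3a):} Suppose $d_1+d_2\equiv\beta\pmod{2\beta}$. We use rows $0$, $\beta+d_1$, and $\beta+d_2$. Put every second point of each chain of row $0$ in $T$. This serves row $0$, since $m+1$ is odd. In each chain of row $\beta$ choose $y$ with $y+d_1+d_2\in T$. Then $y+h+d_1+d_2\in T$ too. Add $W(y+d_1)$ and $W(y+h+d_2)$ to $T$. Between them these sets serve the whole chain of $y$. The points $y+d_1$ and $y+h+d_2$ are served by row $0$.

\textbf{Subcase (3b):} Suppose $d_1+d_2\not\equiv\beta\pmod{2\beta}$. For some ordering $i,j$ of $1,2$ there is a path from $d_i$ to $r=d_j+\beta$. Indeed, if $u\in[0,2\beta-1]$ is the residue of $d_2$, take
\[
\begin{array}{ll}
2,3,\ldots,\beta-1,\ \beta+1&\text{if }u=2,\\
1,\ u+1,u+2,\ldots,\beta-1,\ \beta+u-1,\ \beta+u&\text{if }3\le u\le\beta-2,\\
1,2,\ldots,u-\beta&\text{if }u\ge\beta+2 .
\end{array}
\]
We use row $0$ and the rows of this path. Choose $x$ in each chain of row $0$, and put $W^-(x)$ in $T$. In rows $0$ and $\beta$, only the points $x$, $x-\gamma$, $x-p$, and $x-p+h$ remain to be served. Serve the first two by adding $W(x+d_i-2\gamma)$ in row $d_i$. Now move along the path. If $W(x')$ has just been added and the next step $d$ does not end at $r$, add $W(x'+d-\gamma)$, which contains $x'+d$ and so serves $x'$.

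Each chain of row $r$ is now required to contain one point of the form $x'+d$ and one pair $z,z+h$, where $z=x-p+d_j$. Both $W^+(z)$ and $W^+(z+h)$ contain this pair, and their union is the whole chain. Add one that contains $x'+d$. The surplus in row $r$ cancels the deficit in row $0$.

\medskip
\textbf{Main case 4 (Type $5+1$):} If $A$ had type $4+1$, then Main case 2 or 3 would apply. So we may take $A'=\{0\}$ and $A=B\cup(t+\{0,a\})$, where $B=\{0,u,b\}$, $v(t)<v(b)<v(u)$, and $v(t)<v(a)$. Since $S$ has no isolated triple, $v(b)<v(a)$.

Apply Lemma~\ref{triple}(ii) in the group $K=2^{v(t)+1}\Z$ to obtain $X,Y\subseteq K$. In the group $K\cup(t+K)$, let $T_0=Y$ and $T_1=t+X$, so that $\mu(T_0)+\mu(T_1)=1/2$. The set $T_0$ blocks $A$, because $Y$ blocks both $B$ and $\{0,a\}$ in $K$. If $z\in t+K$, then $z+B$ meets $T_1$. If $z\in K\setminus T_0$, then $z$ or $z+a$ is in $X$, so $z+t+\{0,a\}$ meets $T_1$. Thus Lemma~\ref{layers} applies.

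\medskip
\textbf{Main case 5 (Type $4+2$):} Take $A'=\{0,a\}$. If an $a$-alternating set blocks $A$, then Lemma~\ref{layers} applies with $T_1=\emptyset$. So by Lemma~\ref{triple}(i) we may assume that for all distinct $x,y,z\in A$ with $v(z-x)<\min\{v(y-x),v(a)\}$,
\begin{equation}\label{alt}
a\mid x-y\qquad\text{or}\qquad 2z-x-y\equiv a\pmod{2a}.
\end{equation}
We deduce that after a translation $A=\{0,h,b,b'\}$, where $a\mid h$, the order $q$ of $b$ modulo $a$ is even, and one of the following holds:
\begin{enumerate}
\item[(a)] $b'\equiv b\pmod a$ and $|b-b'|\le|h|$;
\item[(b)] $b'\equiv-b\pmod a$ and $q\ge4$;
\item[(c)] $b'\equiv2b\pmod a$ and $4\mid q$.
\end{enumerate}

Suppose $A$ has parts $\{x,y\}$ and $\{z,z'\}$. Its level is less than $v(a)$, since Main case 3 does not apply. If $a\nmid x-y$, then \eqref{alt} for $z$ and for $z'$ gives $a\mid z-z'$. So some part has difference divisible by $a$. Call it $\{0,h\}$, choosing the part with the larger difference if both qualify, and call the other part $\{b,b'\}$. If $a\mid b-b'$, we have (a). Otherwise \eqref{alt} gives $a\mid b+b'$, so $a\nmid 2b$, and we have (b).

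Suppose instead that $A$ has parts $\{0,h,b'\}$ and $\{b\}$, with $v(h)>v(b')>v(b)$. Then $v(b')<v(a)$, since Main case 2 does not apply. As $v(2b-h)=v(b)+1<v(a)$, applying \eqref{alt} to $0,h,b$ gives $a\mid h$. Applying it to $0,b',b$ gives (c).

Since the levels are distinct, $h/a$ is even. Translating $A$ by $-h$ if necessary, write $h=-2ea$ with $e\ge1$. Following an idea from \cite{AGL19}, we pass to a quotient in which two differences coincide: in
\[
\Gamma=\langle a,b\rangle/\langle(2e+1)a\rangle
\]
we have $h=a$. The group $\Gamma$ consists of the cosets $ib+\langle a\rangle$ with $i\in\Z_q$. Identify $\langle a\rangle$ with $\Z_{2e+1}$ so that $2a$ corresponds to $1$. Then $a=h=e+1$. Put $E=[1,e]$ and $N=\{0,e+1\}$.

We will choose a point $x_i$ in coset $i$ and put $x_i+E$ in $T_0$. The differences
\[
\delta_i=x_i+b-x_{i+1}\in\Z_{2e+1}
\]
may be prescribed freely, subject only to $\sum_i\delta_i=qb$. In coset $i$, the only $z$ for which $z+\{0,a\}=z+\{0,h\}$ misses $T_0$ is $x_i$. So Lemma~\ref{layers} asks for two things at each index $i$. First, $x_i+b$ or $x_i+b'$ must be in $T_0$, in which case we call $i$ \textit{satisfied}. Note that $i$ is satisfied if $\delta_i\in E$. Second, $x_i+A$ must meet $T_1$.

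Call a set of indices \textit{linked} if the corresponding sets $x_i+A$ have a common point, so that one point of $T_1$ suffices for all of them. For instance, $\{i,i+1\}$ is linked if $\delta_i\in N$. We may also \textit{enlarge} coset $i$, replacing $x_i+E$ by an interval of $e+1$ points. This removes both requirements at $i$, and the interval can be chosen to contain any two given points of the coset.

A linked pair contributes $2e+1$ points to $T_0$ and $T_1$ together. A linked triple and an enlarged coset contribute $2(2e+1)$. Hence $\mu(T_0)+\mu(T_1)\le1/2$ if the indices are partitioned into groups of these two kinds. It remains to find such a partition in which every index that is not enlarged is satisfied.

\textbf{Subcase (5a):} Suppose (a) holds. Then $b\ne b'$ in $\Gamma$, and after interchanging them if necessary, $b'=b-t$ with $t\in E$. Index $i$ is satisfied if $\delta_i\in[1,e+t]$, and $\{i,i+1\}$ is linked if $\delta_i\in\{t,e+1\}$. Choose $\delta_i\in\{t,e+1\}$ for even $i$ and $\delta_i\in[1,e+t]$ for odd $i$. The required sum is attainable because
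\[
\{t,e+1\}+[1,e+t]=[t+1,t+2e+1]=\Z_{2e+1}.
\]

\textbf{Subcase (5b):} Suppose (b) holds, and write $b'=j-b$ with $j\in\Z_{2e+1}$. Then $x_{i+1}+b'=x_i+j-\delta_i$, so $i+1$ is satisfied if $j-\delta_i\in E$.

If $j=e+1$, then $j-E=E$. Choose $\delta_i\in N$ for even $i$ and $\delta_i\in E$ for odd $i$. This links the indices in pairs and satisfies all of them. Each of $\delta_0+\delta_1$ and $\delta_2+\delta_3$ can take $2e$ values, so the required sum is attainable.

If $j\ne e+1$, there is a $\nu\in N$ with $j-\nu\in E$. Let $\delta_0=\nu$, $\delta_1=j-\nu$, and $\delta_i=\nu$ for $4\le i<q$, and use $\delta_2,\delta_3$ to obtain the required sum. Then $x_0+b=x_1+\nu=x_2+b'$, so $\{0,1,2\}$ is linked. So are $\{4,5\},\ldots,\{q-2,q-1\}$. Enlarge coset $3$ so that it contains $x_2+b$ and $x_4+b'$. This satisfies indices $2$ and $4$ (read modulo $q$), and the others are satisfied by the choice of the $\delta_i$.

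\textbf{Subcase (5c):} Suppose (c) holds, and write $b'=2b-k$ with $k\in\Z_{2e+1}$. Then
\[
x_i+b'=x_{i+1}+b+(\delta_i-k)=x_{i+2}+(\delta_i+\delta_{i+1}-k).
\]
So $\{i,i+1\}$ is linked if $\delta_i=k$, $\{i,i+2\}$ is linked if $\delta_i+\delta_{i+1}\in k+N$, and $i$ is satisfied if $\delta_i+\delta_{i+1}\in k+E$. Divide the indices into consecutive blocks of four, numbered $0,1,2,3$ within each block.

If $k\in E$, take $\delta_0=k$ and $\delta_1=0$ in each block, and use the remaining $\delta_i$ to obtain the required sum. Then $\{0,1,2\}$ is linked and $0$ is satisfied. Enlarge coset $3$ so that it contains $x_1+b'$ and $x_2+b$.

If $k\notin E$, choose $\nu\in N$ with $k+\nu\in[2,2e]$, and write $k+\nu=y+y'$ with $y,y'\in E$. In every block but the last take $(\delta_0,\delta_1,\delta_2,\delta_3)=(y,y',y,y')$. This satisfies all four indices and links $\{0,2\}$ and $\{1,3\}$. The last block must have some prescribed sum $2k+\sigma$.

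If $\sigma\in[2,2e]$, write $\sigma=r+r'$ with $r,r'\in E$ and take $(k,r,k,r')$. This satisfies all four indices and links $\{0,1\}$ and $\{2,3\}$. Otherwise $\sigma\in\{0,1\}$, so $\sigma=2\nu'$ for some $\nu'\in N$. Take $(y,y',y,r)$, where $r+y=k+2\nu'-\nu$. Only index $3$ needs checking. If $\nu'=\nu$, then $r=y'\in E$. If not, then $2\nu'-\nu\in\{1,e\}$, so $r+y\in k+E$. The difference that follows $r$ cyclically is $y$, so index $3$ is satisfied in this case too.

Every set of six integers has type $3+3$, $4+2$, or $5+1$, so the theorem is proved.
\end{proofof}

\section{Sets of Cardinality Five}\label{five}

With only five elements, we can start the constructions of Main cases 2 and 3 by placing extra points in a single row.

\medskip
\begin{proofof}{Theorem~\ref{c5}}
As before, assume that $S$ has distinct levels and has level $0$.

Suppose $S$ has an isolated triple. In the notation of Main case 2, $\beta\ge4$ and $S$ has an odd element $d$. Make row $0$ full. Then halve rows $-d,-2d,\ldots,-(\beta-1)d$ in turn, so that $y\in T$ whenever $y+d\notin T$. This serves every row, and the density is $\frac14+\frac1{4\beta}\le\frac5{16}$.

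Suppose $S$ has an isolated subset of type $2+2$. In the notation of Main case 3, $\beta\ge2$ and $m\ge2$. Put a set $W^+(x)$ in each chain of row $0$, which serves rows $0$ and $\beta$. Extend to the other residues as in that case. The density is $\frac14+\frac1{4m\beta}\le\frac5{16}$.

Otherwise $S$ has type $3+2$, and we may take $A=\{0,u,b\}$ and $A'=\{0,a\}$ with $v(b)<v(u)$ and $v(b)<v(a)$. Some $x\in\{b,b-u\}$ has $|a|\ne2|x|$, since otherwise $u=2b=\pm a$ and the levels are not distinct. Divide $x$ and $a$ by their greatest common divisor. Then $n=|x|+|a|$ is odd and at least $5$, and $x\equiv\pm a$ is a unit modulo $n$. The set $\{0,2a,4a,\ldots,(n-1)a\}\subseteq\Z_n$ blocks both $\{0,x\}$ and $\{0,a\}$ and has density at most $3/5$. Since $A$ contains a translate of the original pair $\{0,x\}$, Lemma~\ref{layers} with $T_1=\emptyset$ gives $c(S)\le3/10$.
\end{proofof}

\section{Colorings and Blocking Sets in $\Z^d$}\label{col}

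Theorem~\ref{main} gives a fractional analogue of Theorem~\ref{four} with four colors, in every dimension. The passage to $\Z^d$ is the projection argument of \cite{AGL19}.

\begin{corollary}\label{frac}
Let $d\ge1$ and let $S\subseteq\Z^d$ have six elements. Then $S$ is blocked by a periodic set of density $1/4$. Moreover, for some $N\ge1$ each point of $\Z^d$ can be given $N$ out of $4N$ colors so that every translate of $S$ receives all $4N$ colors.
\end{corollary}

\begin{proof}
For large $L$, the surjective homomorphism $\phi(z)=z_1+Lz_2+\cdots+L^{d-1}z_d$ is injective on $S$. By Theorem~\ref{main}, adding residue classes if necessary, $\phi(S)$ is blocked by a union $T$ of $N$ residue classes modulo $4N$, for some $N$. Each of the $4N$ sets $\phi^{-1}(T+j)$, with $j\in\Z_{4N}$, has density $1/4$ and blocks $S$. Give a point color $j$ if it lies in $\phi^{-1}(T+j)$.
\end{proof}

By Theorem~\ref{lower}, the ratio $4$ cannot be increased. Our blocking sets need not tile $\Z$, so the proof does not show that one can take $N=1$.

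\begin{question}
Does every set $S$ of six integers satisfy $p(S)\ge4$?
\end{question}

Six would be the least cardinality with this property, since $c_5\ge3/11>1/4$.

\end{document}
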